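\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Relativistic Toda chain with reflecting ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the relativistic Toda chain, and more generally the inhomogeneous Bazhanov--Stroganov chain, between two general non-diagonal integrable boundaries, for $0<|q|<1$. No constraint ties the two boundaries. Two independent Baxter operators are obtained as explicit series in the Weyl generators. For $n$ sites, their operator-valued Wronskian is proved to be a product of $2n$ theta functions and $2n+14$ quantum dilogarithms. The method also gives a short proof of the Pronko--Sergeev formula for the periodic Toda chain, including its normalization.
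\end{abstract}

\maketitle

\section{Introduction}

Baxter's $Q$-operator \cite{Ba} reduces the spectral problem of an integrable chain to a difference equation in one variable. For the Toda chain it was found by Pasquier and Gaudin \cite{PG}. The equation has second order, so a full description requires two operators and their Wronskian \cite{BLZ}. Pronko and Sergeev \cite{PS} gave this description for the periodic relativistic Toda chain \cite{Ru} with $|q|<1$. Their operators are series in the Weyl generators, and their Wronskian is a product of theta functions and quantum dilogarithms.

The modular version of the periodic $Q$-operator was later constructed in \cite{BKP}. With free ends, $Q$ itself is a product of dilogarithms \cite{SS}, and this remains true when flavors are added \cite{JKL}. The relativistic chain also admits integrable reflecting ends \cite{Su,KT,DE}. For the finite root systems of types $B,C,D$, Di Francesco and Kedem \cite{DK} found time translation operators and raised the problem of constructing Baxter operators.

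In the presence of reflecting ends, $Q$-operators have been constructed for models with a rational $R$-matrix. These include non-relativistic Toda chains \cite{GLO,BDK} and the $SL(2,\C)$ chain with two general boundaries \cite{KA}. For the trigonometric $R$-matrix, the constructions of \cite{VW,Ts} require diagonal boundaries, and the non-diagonal case is listed as unsolved in \cite{Ts}. At roots of unity it has been studied by separation of variables \cite{MNP}. The closest result is due to Lazarescu and Pasquier \cite{LP}, who obtained both $Q$-operators and their functional relations for the spin $1/2$ chain with general boundaries. We borrow their idea of closing a single infinite-dimensional auxiliary row by two boundary vectors, and of dividing it by its value at zero.

Here we obtain both operators and their Wronskian for Weyl algebra sites between two general non-diagonal boundaries. Each site may carry its own Bazhanov--Stroganov operator \cite{BS}, of which the Toda operator is a degenerate case. We write down one series $F(z)$ and prove Baxter's equation for it. We then show that its limits at $z=0$ and $z=\infty$ factorize completely into dilogarithms, and that the Wronskian is their ratio. To our knowledge the operators are new already for Toda sites, and the factorization is new even for spin $1/2$. As in \cite{PS}, the statements are identities between series in the couplings.

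\section{The model and the results}

We first define the transfer matrix and then state the results. The proofs occupy Sections 3 and 4. Throughout, $0<|q|<1$ and
\[
(x)_m=\prod_{i=0}^{m-1}(1-q^ix),\qquad
\qb{l}{r}=\frac{(q)_l}{(q)_r(q)_{l-r}},\qquad
\theta(x)=(x)_\infty(q/x)_\infty ,
\]
so that $\theta(x)=-x\,\theta(qx)$. Matrix indices start from $0$. We put $d_y=\operatorname{diag}(1,y)$, and $\top$ denotes transposition in the auxiliary indices only.

\subsection{Problem}

Each site $j=1,\dots,n$ carries invertible generators with $U_jv_j=qv_jU_j$ and three parameters $\lambda_j,\mu_j,\nu_j$. Generators of different sites commute. Omitting $j$, put
\[
k=\mu U,\qquad \bar k=\nu U^{-1},\qquad \bar v=v^{-1}(\lambda-k-q\bar k).
\]
Then
\begin{equation}\label{alg}
Uv=qvU,\qquad \bar vU=qU\bar v,\qquad
v\bar v=\lambda-k-q\bar k,\qquad \bar vv=\lambda-qk-\bar k .
\end{equation}
The Lax operator and its reflected partner $\bar L(z)=-zU^{-1}d_{-1}L(1/z)d_{-1}$ are
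\begin{equation}\label{L}
L(z)=\begin{pmatrix}1-zU& v\\ zU\bar v& k-\nu z\end{pmatrix},\qquad
\bar L(z)=\begin{pmatrix}1-zU^{-1}& zU^{-1}v\\ \bar v&\bar k-\mu z\end{pmatrix}.
\end{equation}
A \emph{Toda site} has $\mu=\nu=0$.

A boundary is described by parameters $a,b,\alpha,\beta$ with $ab=q\alpha\beta$. With $s=a+b$ and $s'=\alpha+\beta$, set
\begin{equation}\label{K}
K(z)=\begin{pmatrix}1&\dfrac{s-zs'}{1-z^2/q}\\[3mm]
\dfrac{z(zs/q-s')}{1-z^2/q}&-ab\end{pmatrix},\qquad
\hat K(z)=d_q^{-1}K(qz).
\end{equation}
The left and right ends have independent parameters, marked by $-$ and $+$. With $\cL=L_1\cdots L_n$ and $\bar\cL=\bar L_1\cdots\bar L_n$, the transfer matrix is
\begin{equation}\label{T}
T(z)=\tr\bigl(K_-(z)\,\cL(z)\,\hat K_+(z)\,\bar\cL(z)^\top\bigr).
\end{equation}
This is Sklyanin's commuting family in a convenient gauge (Section 3.1).

For example, let all sites be Toda sites, and put
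\begin{equation}\label{X}
X_0=\lambda_1v_1^{-1},\qquad X_j=\lambda_{j+1}v_jv_{j+1}^{-1}\quad(0<j<n),\qquad X_n=v_n .
\end{equation}
Then $T(z)=1-zH+O(z^2)$, where
\begin{align*}
H=\sum_{j=1}^{n-1}(U_j^{-1}+U_{j+1})(1-X_j)
&+U_1(1-a_-X_0)(1-b_-X_0)+s'_-X_0\\
&+U_n^{-1}(1-a_+X_n)(1-b_+X_n)+s'_+X_n .
\end{align*}

Baxter's equation for the general chain is
\begin{equation}\label{TQ}
T(z)\,Q(qz)=Q(z)+\Delta(z)\,Q(q^2z),
\end{equation}
with the scalar coefficient
\begin{equation}\label{Delta}
\Delta(z)=\frac{\rho_-(z)\,\rho_+(z)\prod_j\delta_j(z)\,\bar\delta_j(z)}
{q\,(1-z^2)(1-qz^2)^2(1-q^2z^2)} .
\end{equation}
Here $\delta(z)=\mu-\lambda z+q\nu z^2$, $\bar\delta(z)=\nu-\lambda z+q\mu z^2$, and
\[
\rho(z)=-(1-qz^2)^2\det K(qz)=ab(1-qz^2)^2+qz(s-qzs')(zs-s').
\]
We write $\Delta_0=\Delta(0)=q^{-1}a_-b_-a_+b_+\prod_j\mu_j\nu_j$.

Series are understood as follows. The parameters $\lambda_j,\mu_j,\nu_j$ and $a_+,b_+,\alpha_+,\beta_+$ are complex multiples of one formal variable $\eps$. An operator is a power series in $\eps$. Each of its coefficients is a finite sum of terms $f(z,U_1,\dots,U_n)\,v_1^{r_1}\cdots v_n^{r_n}$ with meromorphic $f$. Limits in $z$ are taken in each such $f$.

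\subsection{Solution}

Put $D_r(z)=\prod_{i=0}^{r-1}(k-q^i\nu z)$. To each site we attach the infinite matrix $M(z,w)$ with entries
\begin{equation}\label{M}
\begin{gathered}
M_{ml}(z,w)=S_{ml}(z,w)\,\frac{(q)_l}{(zw/q)_l},\qquad m,l\ge0,\\
S_{ml}(z,w)=\sum_{r=0}^{\min(m,l)}
\frac{(zw/q)_{m+l-r}\,(q^mzU)_\infty\,(q^{l-r}w/U)_\infty}
{(q)_r\,(q)_{m-r}\,(q)_{l-r}}\;v^{l-r}D_r(z)\,\bar v^{\,m-r}.
\end{gathered}
\end{equation}
To each end we attach the generating function of Al-Salam--Chihara polynomials
\begin{equation}\label{chi}
\chi(z;\xi)=\sum_{m\ge0}\chi_m(z)\,\xi^m=
\frac{(\alpha z\xi)_\infty(\beta z\xi)_\infty}{(a\xi)_\infty(b\xi)_\infty}.
\end{equation}
Writing $M^{(j)}$ for the matrix of site $j$, define
\begin{equation}\label{F}
F(z)=\sum_{m_0,\dots,m_n\ge0}\frac{(q)_{m_0}\,\chi^-_{m_0}(z)}{(z^2/q)_{m_0}}\;
M^{(1)}_{m_0m_1}(z,z)\cdots M^{(n)}_{m_{n-1}m_n}(z,z)\;\chi^+_{m_n}(z).
\end{equation}
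The general term has order $\eps^{m_0+\dots+m_n}$, so the sum is well defined.

Next let $e_p(x)=\sum_{m\ge0}x^m/(p;p)_m$, where $(p;p)_m=\prod_{i=1}^m(1-p^i)$. Thus
\[
e_q(x)=1/(x)_\infty,\qquad e_{1/q}(x)=(qx)_\infty .
\]
From a base $p$, site elements $v_j,\bar v_j,k_j,\bar k_j$ and scalars $a,b,c,d$, form
\begin{gather*}
\eta_j=\sum_{i=1}^jv_i\,k_{i+1}\cdots k_j,\qquad
V=\sum_{i=1}^nv_i\,\bar k_{i+1}\cdots\bar k_n,\qquad
\bar V=\sum_{i=1}^nk_1\cdots k_{i-1}\,\bar v_i,\\
Y=k_1\cdots k_n,\qquad \bar Y=\bar k_1\cdots\bar k_n,\\
\Omega=e_p(\eta_{n-1}\bar v_n)\cdots e_p(\eta_1\bar v_2),\qquad
\Psi(\xi)=e_p(a\xi Y)\,e_p(\xi\bar V)\,e_p(b\xi\bar Y).
\end{gather*}
These define an ordered product of $n+7$ dilogarithms,
\begin{equation}\label{G}
\mathcal G=\Omega\;e_p(aV)\,\Psi(c)\,\Psi(d)\,e_p(bV).
\end{equation}
We need two instances of it:
\begin{equation}\label{data}
\begin{array}{c|c|c|c}
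\mathcal G&p&(v,\bar v,k,\bar k)&(a,b,c,d)\\ \hline
G&q&(v,\ \bar v,\ k,\ \bar k)&(a_+,\ b_+,\ a_-,\ b_-)\\
G^*&q^{-1}&(-Uv,\ -q^{-1}\bar vU^{-1},\ \bar k,\ k)&
(\alpha_+/q,\ \beta_+/q,\ q\alpha_-,\ q\beta_-)
\end{array}
\end{equation}
Both are independent of $z$ and have the form $1+O(\eps)$.

\begin{prop}\label{PQ}
The operator
\[
Q(z)=F(z)\,G^{-1}
\]
is the unique solution of \eqref{TQ} that is regular at $z=0$ and has $Q(0)=(q\Delta_0)_\infty$. It satisfies $[Q(z),T(w)]=[Q(z),Q(w)]=0$.
\end{prop}

The second solution is obtained by inverting $z$. Suppose $\Delta\not\equiv0$, and adjoin a scalar $\phi$ with $\phi(z)=z^{2n}\Delta(1/z)\,\phi(qz)$. It plays the role of the multivalued prefactor of the second solution in \cite{PS}. Put
\begin{gather}
Q_+(z)=Q(z),\qquad Q_-(z)=\phi(z)\,Q(q^2/z),\notag\\
W(z)=Q(z)\,Q(q/z)-z^{2n}\Delta(1/z)\,Q(qz)\,Q(q^2/z).\label{Wdef}
\end{gather}
Then $Q_+(z)Q_-(qz)-Q_+(qz)Q_-(z)=\phi(qz)\,W(z)$.

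\begin{prop}\label{PW}
Both $Q_+$ and $Q_-$ solve \eqref{TQ}, and
\begin{equation}\label{W}
W(z)=\Theta(z)\;G^*\,G^{-1},\qquad
\Theta(z)=\prod_{j=1}^n\theta(zU_j)\,\theta(z/U_j).
\end{equation}
In particular, the two solutions are independent, and the product \eqref{W} commutes with every $T(w)$. Formula \eqref{W} also holds when $\Delta\equiv0$.
\end{prop}

For Toda sites the formulae simplify. In the notation \eqref{X}, let
\[
E(c,d;a,b)=(cX_0)_\infty(dX_0)_\infty\,(X_1)_\infty\cdots(X_{n-1})_\infty\,(aX_n)_\infty(bX_n)_\infty .
\]
Then
\begin{equation}\label{QToda}
\begin{split}
Q(z)=\sum_{m_0,\dots,m_n\ge0}&
\frac{\chi^-_{m_0}(z)\,\chi^+_{m_n}(z)\prod_{j=1}^n(z^2/q)_{m_{j-1}+m_j}}
{\prod_{j=1}^{n-1}(q)_{m_j}\;\prod_{j=0}^n(z^2/q)_{m_j}}\\
&\times\prod_{j=1}^n(q^{m_{j-1}}zU_j)_\infty(q^{m_j}z/U_j)_\infty
\cdot\prod_{j=0}^nX_j^{m_j}\cdot E(a_-,b_-;a_+,b_+)
\end{split}
\end{equation}
and
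\begin{equation}\label{WToda}
W(z)=\Bigl(\prod_j\theta(zU_j)\Bigr)
E\Bigl(\frac{q\alpha_-}z,\frac{q\beta_-}z;z\alpha_+,z\beta_+\Bigr)
\Bigl(\prod_j\theta(z/U_j)\Bigr)E(a_-,b_-;a_+,b_+).
\end{equation}
So the Wronskian consists of two factors of the kind found in \cite{PS}, each carrying four boundary dilogarithms.

The theta functions in \eqref{W} give equations for the spectrum of the general chain. Choose nonzero numbers $\zeta_j$ with $\zeta_j^2\notin q^{\mathbb Z}$. Let $U_j$ act on $\C[v_1^{\pm1},\dots,v_n^{\pm1}][[\eps]]$ as $\zeta_j$ times the shift $v_j\mapsto qv_j$.

\begin{prop}\label{PB}
Every common eigenvector of the $T(z)$ in this space is an eigenvector of $Q(z)$. Its eigenvalue $\mathsf Q(z)$ satisfies
\[
\mathsf Q(\zeta_j)\,\mathsf Q(q/\zeta_j)=
\zeta_j^{2n}\Delta(1/\zeta_j)\,\mathsf Q(q\zeta_j)\,\mathsf Q(q^2/\zeta_j),\qquad j=1,\dots,n.
\]
\end{prop}

\section{Intertwiners}

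In this section $t=z^2$. The matrix $L$ acts in the first factor of $\C^2\otimes\C^2$, and $\bar L$ in the second. For a $2\times2$ matrix $K$ we put $|K\rangle=\sum K_{ii'}|ii'\rangle$ and $\langle K|=\sum K_{i'i}\langle ii'|$. Then
\[
T(z)=\langle K_-|\,\cL(z)\,\bar\cL(z)\,|\hat K_+\rangle .
\]

\subsection{Integrability}

Let $x=z^{1/2}$, $u=U^{1/2}$, $h=q^{-1/2}$ and $[y]=y-y^{-1}$. The matrix
\[
\mathsf L(x)=(xu)^{-1}d_x^{-1}L(x^2)\,d_x=
\begin{pmatrix}(xu)^{-1}-xu&u^{-1}v\\ u\bar v&\mu u/x-\nu x/u\end{pmatrix}
\]
is the operator of Bazhanov and Stroganov \cite{BS}. It satisfies
\begin{equation}\label{RLL}
\mathsf R(x/y)\,(\mathsf L(x)\otimes1)(1\otimes\mathsf L(y))=
(1\otimes\mathsf L(y))(\mathsf L(x)\otimes1)\,\mathsf R(x/y).
\end{equation}
Here the six-vertex matrix $\mathsf R(y)$ has diagonal $([hy],[y],[y],[hy])$ and two central off-diagonal entries $[h]$.

We use Sklyanin's theorem \cite{Sk} with the reflection matrices of \cite{VG}. Let $\mathsf T=\mathsf L_1\cdots\mathsf L_n$, and let $\mathsf K,\mathsf K'$ be any two matrices of the form
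\[
\mathsf K(y)=\begin{pmatrix}c_1y+c_2/y&c_3[y^2]\\ c_4[y^2]&c_2y+c_1/y\end{pmatrix}.
\]
With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, the theorem states that the operators
\begin{equation}\label{Skl}
\tr\bigl(\mathsf K'(h^{1/2}x)\,\mathsf T(x)\,\mathsf K(h^{-1/2}x)\,J\,\mathsf T(1/x)^\top J^{-1}\bigr)
\end{equation}
commute for different $x$.

Since $u\mathsf Lu^{-1}=d_h\mathsf Ld_h^{-1}$, we have
\begin{align*}
L(z)\bar L(z)&=-z\,\Gamma\,(\mathsf L(x)\otimes1)(1\otimes\mathsf L(1/x))\,\Gamma^{-1},
&\Gamma&=d_{hx}\otimes d_{-1/x},\\
\bar L(z)L(z)&=-z\,\Gamma'(1\otimes\mathsf L(1/x))(\mathsf L(x)\otimes1)\,\Gamma'^{-1},
&\Gamma'&=d_x\otimes d_{-1/(hx)}.
\end{align*}
Choose $(c_1,c_2,c_3,c_4)$ as follows:
\[
\mathsf K:\ (-q^{1/4}s'_+,\ q^{-1/4}s_+,\ -1,\ ha_+b_+),\qquad
\mathsf K':\ (q^{-1/4}s_-,\ -q^{1/4}s'_-,\ ha_-b_-,\ -1).
\]
Then $[z/h]\,\Gamma^{-1}|\hat K_+\rangle=|\mathsf KJ\rangle$ and $[hz]\,\langle K_-|\Gamma=\langle J^{-1}\mathsf K'|$. Hence $T(z)$ is a scalar multiple of \eqref{Skl}, and $[T(z),T(w)]=0$.

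By \eqref{RLL}, the matrix $R=\Gamma'\,\mathsf R(z)\,\Gamma^{-1}/[hz]$ satisfies $R\,L(z)\bar L(z)=\bar L(z)L(z)\,R$. In the basis $|00\rangle,|10\rangle,|01\rangle,|11\rangle$,
\[
R=\frac1{1-t/q}\begin{pmatrix}1-t/q&0&0&0\\0&1-t&t/q-t&0\\0&1-q&1-t&0\\0&0&0&q-t\end{pmatrix}.
\]
Substituting \eqref{K}, we find
\begin{equation}\label{RK}
R\,|\hat K\rangle=|K\rangle,\qquad \langle\hat K|\,R=\langle K|,\qquad
K(q/z)=d_{-1}K(z)^\top d_{-1}.
\end{equation}

The definition of $\bar L$ gives
\[
L(1/z)_{il}\,\bar L(1/z)_{i'l'}=z^{-2}(-1)^{i+l+i'+l'}q^{l-i}\,\bar L(z)_{il}\,L(z)_{i'l'} .
\]
Together with the last relation in \eqref{RK}, this yields $z^{2n}T(1/z)=\langle\hat K_-|\bar\cL(z)\cL(z)|K_+\rangle$. By the first two relations, the right side equals $T(z)$. Further, the substitution $z\mapsto1/(qz)$ multiplies $\rho$ and $\delta\bar\delta$ by $(qz^2)^{-2}$, and the denominator of \eqref{Delta} by $(qz^2)^{-4}$. Therefore
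\begin{equation}\label{sym}
T(1/z)=z^{-2n}\,T(z),\qquad \Delta\bigl(1/(qz)\bigr)=(qz^2)^{-2n}\Delta(z).
\end{equation}

\subsection{Triangle relations}

We let $M$ act in the auxiliary space $\C[\xi]$ by $M\xi^l=\sum_m\xi^mM_{ml}$. In each order in $\eps$ this sum is finite. For a parameter $\tau$, define operators on $\C[\xi]$ by
\[
N_\tau\xi^m=\frac{(q)_m}{(\tau)_m}\,\xi^m,\qquad
\nabla_\tau f=\frac{f(\xi)-\tau f(q\xi)}{1-\tau},\qquad
\partial_\tau f=\frac{f(\xi)-f(q\xi)}{(1-\tau)\,\xi}.
\]
We need four maps between $\C[\xi]$ and $\C^2\otimes\C[\xi]$:
\begin{equation}\label{maps}
\begin{aligned}
\pi&=(1,\ \xi),&\qquad
\bar\iota_\tau&=N_{q\tau}^{-1}\pi^\top N_\tau=\binom{\nabla_\tau}{\partial_\tau},\\
\iota&=\binom{-\xi}{1},&
\bar\pi_\tau&=N_{q\tau}^{-1}\iota^\top N_\tau=(-\partial_\tau,\ \nabla_\tau).
\end{aligned}
\end{equation}
Unbarred maps refer to the $\C^2$ of $L$, and barred maps to that of $\bar L$. For generic $\tau$, the maps $\iota,\bar\iota_\tau$ are injective and $\pi,\bar\pi_\tau$ are surjective. Also $\pi\iota=0$ and $\bar\pi_{q\tau}\bar\iota_\tau=0$. Give $|i\rangle\xi^m$ the degree $i+m$. Counting dimensions in each degree, we get
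\begin{equation}\label{exact}
\ker\pi=\operatorname{im}\iota,\qquad \ker\bar\pi_{q\tau}=\operatorname{im}\bar\iota_\tau .
\end{equation}

\begin{prop}
The matrix \eqref{M} satisfies
\begin{align}
\pi\,L(z)\,M(qz,w)&=M(z,w)\,\pi,\label{t1}\\
L(z)\,M(qz,w)\,\iota&=\iota\;\delta(z)\,U\,M(q^2z,w),\label{t2}\\
\bar L(w)\,M(z,qw)\,\bar\iota_{zw/q}&=\bar\iota_{zw/q}\,M(z,w),\label{t3}\\
\bar\pi_{zw}\,\bar L(w)\,M(z,qw)&=\bar\delta(w)\,U^{-1}M(z,q^2w)\,\bar\pi_{zw}.\label{t4}
\end{align}
\end{prop}

\begin{proof}
Write $L=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. From \eqref{alg},
\begin{equation}\label{Manin}
\begin{gathered}
A(z)B=BA(qz),\qquad C(z)D(qz)=D(z)C(qz),\\
A(z)D(qz)-BC(qz)=D(z)A(qz)-C(z)B=\delta(z)\,U .
\end{gathered}
\end{equation}
These are relations of Manin type \cite{CFR}. For $\cA=A+\xi C$ and $\cB=B+\xi D$ they give $\cA(z)\cB(qz)=\cB(z)\cA(qz)$. Induction with the two $q$-Pascal rules gives
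\[
\cB(z)\cB(qz)\cdots\cB(q^{l-1}z)=\sum_r\qb lr\,\xi^r\,v^{l-r}D_r(z).
\]
Hence definition \eqref{M} says that the columns $\Phi_l=M\xi^l$ are
\begin{equation}\label{cols}
\begin{gathered}
\Phi_l(z,w)=\cB(z)\cdots\cB(q^{l-1}z)\,\Phi_0(q^lz,w),\\
\Phi_0(z,w)=\sum_m\xi^m\,\frac{(zw/q)_m}{(q)_m}\,(q^mzU)_\infty(w/U)_\infty\,\bar v^m .
\end{gathered}
\end{equation}
We have $\Phi_0(z,w)=\cA(z)\Phi_0(qz,w)$. Indeed, the constant terms agree, and at $\xi^m$ with $m\ge1$ the equality reduces to
\[
(1-zU)(1-q^{m-1}zw)+(1-q^m)(zU-zw/q)=(1-zw/q)(1-q^mzU).
\]
Moving $\cA$ through the factors $\cB$, we obtain for all $l$
\begin{equation}\label{rec}
\Phi_l(z,w)=\cA(z)\,\Phi_l(qz,w),\qquad \Phi_{l+1}(z,w)=\cB(z)\,\Phi_l(qz,w).
\end{equation}
This is \eqref{t1}.

Apply the left side of \eqref{t2} to $\xi^l$. By \eqref{rec}, its $i$-th component is
\[
\bigl(L_{i1}(z)\,\cA(qz)-L_{i0}(z)\,\cB(qz)\bigr)\,\Phi_l(q^2z,w).
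\]
By \eqref{Manin}, the bracket is $-\xi\delta(z)U$ for $i=0$ and $\delta(z)U$ for $i=1$. This proves \eqref{t2}.

For the remaining relations we use the substitution
\[
\sigma:\ (U,v,\bar v,\mu,\nu)\mapsto(U^{-1},\bar v,v,\nu,\mu).
\]
It preserves \eqref{alg} and sends $L$ to $\bar L^\top$ and $\delta$ to $\bar\delta$. It sends $D_r(w)$ to $\bar D_r(w)=\prod_{i=0}^{r-1}(\bar k-q^i\mu w)$. We claim that
\begin{equation}\label{second}
\Phi_l(z,w)=\Phi_0(z,q^lw)\sum_r\qb lr\,\xi^r\,\bar D_r(w)\,v^{l-r}.
\end{equation}
Note that $\Phi_0(q/w,w)=\theta(w/U)$. So at $z=q^{1-l}/w$ the claim follows from
\[
v^{l-r}D_r(q^{1-l}/w)\,\theta(w/U)=\theta(q^lw/U)\,\bar D_r(w)\,v^{l-r}.
\]
To check this, move $v^{l-r}$ to the right and apply $\theta(x)=-x\theta(qx)$ $r$ times. The factors then pair up as
\[
(\mu q^{r-l}U-\nu q^{i+1-l}/w)\,(-q^{l-1-i}w/U)=\bar k-q^{r-1-i}\mu w,\qquad 0\le i<r .
\]
Both sides of \eqref{second} obey the first recursion in \eqref{rec}, so they agree at $z=q^{1-l-i}/w$ for every $i\ge0$. On each side, the coefficient of $\xi^m$ is $(q^mzU)_\infty$ times a polynomial in $z$. Hence \eqref{second} holds identically.

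Comparing \eqref{second} with \eqref{M} gives $S_{ml}(z,w)=S_{lm}(w,z)^\sigma$. Equivalently,
\[
\bigl(M(w,z)^\sigma\bigr)^\top=N_{zw/q}\,M(z,w)\,N_{zw/q}^{-1}.
\]
The proof of \eqref{t1} and \eqref{t2} used only \eqref{alg}, so we may apply $\sigma$ to them. Exchanging $z$ with $w$ and transposing gives \eqref{t3} and \eqref{t4}.
\end{proof}

\subsection{Boundary vectors}

Define two maps into $\C^2\otimes\C^2\otimes\C[\xi]$ and two maps out of it:
\[
I_1=1\otimes\bar\iota_t,\qquad I_2=R^{-1}(\iota\otimes d_q),\qquad
P_1=d_q\otimes\bar\pi_{qt},\qquad P_2=(\pi\otimes1)\,R .
\]
Write $\chi(z)$ for the vector \eqref{chi}, and put $\ell(z)=\chi(z)^\top N_{t/q}$. Then \eqref{F} reads
\[
F(z)=\ell^-(z)\,M^{(1)}(z,z)\cdots M^{(n)}(z,z)\,\chi^+(z).
\]

\begin{prop}
With $K=K(z)$ and $\hat K=\hat K(z)$,
\begin{align}
P_2\bigl(|\hat K\rangle\otimes\chi(qz)\bigr)&=\bar\iota_{t/q}\,\chi(z),&
P_1\bigl(|\hat K\rangle\otimes\chi(qz)\bigr)&=\det K(qz)\;\iota\,\chi(q^2z),\label{br}\\
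\bigl(\langle K|\otimes\ell(qz)\bigr)I_1&=\ell(z)\,\pi,&
\bigl(\langle K|\otimes\ell(qz)\bigr)I_2&=\det K(qz)\;\ell(q^2z)\,\bar\pi_{q^2t}.\label{bl}
\end{align}
\end{prop}

\begin{proof}
From \eqref{chi},
\[
\chi(z;\xi)=(1-s'z\xi+abt\xi^2/q)\,\chi(qz;\xi),\qquad
\chi(z;q\xi)=(1-s\xi+ab\xi^2)\,\chi(qz;\xi).
\]
Therefore
\begin{equation}\label{contig}
\nabla_{t/q}\,\chi(z)=(K_{00}+\xi K_{10})\,\chi(qz),\qquad
\partial_{t/q}\,\chi(z)=(K_{01}+\xi K_{11})\,\chi(qz).
\end{equation}
Since $R|\hat K\rangle=|K\rangle$, this is the first relation in \eqref{br}.

Now use \eqref{contig} at $qz$, and put $K'=K(qz)$. The $i$-th component of $P_1(|\hat K\rangle\otimes\chi(qz))$ is
\[
\bigl(K'_{i1}(K'_{00}+\xi K'_{10})-K'_{i0}(K'_{01}+\xi K'_{11})\bigr)\,\chi(q^2z).
\]
The bracket is $-\xi\det K'$ for $i=0$ and $\det K'$ for $i=1$. This is the second relation in \eqref{br}.

Relations \eqref{bl} follow by transposition. Using \eqref{maps} and $\langle K|R^{-1}=\langle\hat K|$, the $i$-th components of their left sides are
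\begin{gather*}
\bigl((K_{0i}+\xi K_{1i})\,\chi(qz)\bigr)^\top N_t=\chi(z)^\top N_{t/q}\,\xi^i,\\
\Bigl(\sum_{l}K'_{il}\,(\bar\pi_{qt})_l\,\chi(qz)\Bigr)^{\!\top}N_{q^2t}
=\det K'\;\chi(q^2z)^\top\iota_i^\top N_{q^2t}.
\end{gather*}
These are the components of the right sides.
\end{proof}

\subsection{Baxter's equation}

We first show that
\begin{equation}\label{PI}
P_2I_1=\bar\iota_{t/q}\,\pi,\qquad P_1I_2=\kappa\;\iota\,\bar\pi_{q^2t},\qquad
\kappa=\frac{q(1-t)(1-q^2t)}{(1-qt)^2}.
\end{equation}
Fix a degree $m$ and put $y=q^{m-1}$. In the large space use the basis $|ii'\rangle\xi^{m-i-i'}$, ordered as for $R$. Use the basis $|i\rangle\xi^{m-i}$ for the source of $I_1$ and the target of $P_2$. Use $|i\rangle\xi^{m-1-i}$ for the source of $I_2$ and the target of $P_1$. Then
\begin{align*}
P_2&=\frac1{1-t/q}\begin{pmatrix}1-t/q&1-t&t/q-t&0\\0&1-q&1-t&q-t\end{pmatrix},\\
I_1^\top&=\frac1{1-t}\begin{pmatrix}1-qty&0&1-qy&0\\0&1-ty&0&1-y\end{pmatrix},\\
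P_1&=\frac1{1-qt}\begin{pmatrix}qy-1&0&1-qty&0\\0&q(y-1)&0&q(1-ty)\end{pmatrix},\\
I_2^\top&=\frac1{1-qt}\begin{pmatrix}qt-1&1-t&q-1&0\\0&t(1-q)&q(t-1)&1-qt\end{pmatrix}.
\end{align*}
For $m=0,1$ the vectors with negative powers of $\xi$ are absent, and the entries leading to them from the remaining vectors vanish. Multiplication gives
\[
P_2I_1=\frac1{1-t/q}\binom{1-ty}{1-qy}(1,\ 1),\qquad
P_1I_2=\frac{q(1-t)}{(1-qt)^2}\binom{-1}{1}(y-1,\ 1-qty),
\]
which is \eqref{PI}.

\begin{prop}\label{PF}
$T(z)F(qz)=F(z)+\Delta(z)F(q^2z)$.
\end{prop}

\begin{proof}
We may take $z$ generic. Put $\mathcal E_j=L_j(z)\bar L_j(z)M^{(j)}(qz,qz)$ and $\psi=|\hat K_+\rangle\otimes\chi^+(qz)$. Then
\[
T(z)F(qz)=\bigl(\langle K_-|\otimes\ell^-(qz)\bigr)\,\mathcal E_1\cdots\mathcal E_n\,\psi .
\]
Working order by order in $\eps$, choose a vector $g$ with
\[
\bar\pi_{q^2t}\,g=\kappa^{-1}\det K_+(qz)\,\chi^+(q^2z).
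\]
By \eqref{br} and \eqref{PI}, $P_1(\psi-I_2g)=0$. By \eqref{exact}, $\psi=I_1f+I_2g$ for some $f$. Apply $P_2$ to this equality. Since $P_2I_2=0$ and $\bar\iota_{t/q}$ is injective, we find $\pi f=\chi^+(z)$.

At each site,
\[
\mathcal E\,I_1=I_1\,L(z)\,M(qz,z),\qquad
\mathcal E\,I_2=I_2\;\delta(z)\,U\,\bar L(z)\,M(q^2z,qz).
\]
The first relation is \eqref{t3}. The second follows from $RL\bar L=\bar LLR$, from \eqref{t2}, and from $U^{-1}\bar LU=d_q\bar Ld_q^{-1}$.

Move $I_1$ and $I_2$ to the left end of the chain and apply \eqref{bl}. Then move $\pi$ and $\bar\pi_{q^2t}$ back to the right end by \eqref{t1} and \eqref{t4}. The term with $f$ becomes $F(z)$. The term with $g$ becomes
\[
\kappa^{-1}\det K_-(qz)\,\det K_+(qz)\prod_j\delta_j(z)\bar\delta_j(z)\cdot F(q^2z)
=\Delta(z)\,F(q^2z).\qedhere
\]
\end{proof}

\section{Properties of $M$ operators}

\subsection{Two limits}

By \eqref{alg}, both rows of \eqref{data} satisfy
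\begin{equation}\label{Uq}
\begin{gathered}
kv=pvk,\qquad \bar vk=pk\bar v,\qquad v\bar k=p\bar kv,\qquad \bar k\bar v=p\bar v\bar k,\\
k\bar k=\bar kk=\mu\nu,\qquad [v,\bar v]=(1-p)(\bar k-k).
\end{gathered}
\end{equation}
For either row, write $e=e_p$. Define the homogeneous Rogers--Szeg\H{o} polynomials by $e(c\xi)e(d\xi)=\sum_m h_m(c,d)\,\xi^m/(p;p)_m$. Set
\[
\mathcal M_j\,\xi^l=(v_j+\xi k_j)^l\,e(\xi\bar v_j),\qquad \ell(\xi^m)=h_m(c,d),\qquad
Z=\ell\bigl(\mathcal M_1\cdots\mathcal M_n\,[e(a\xi)e(b\xi)]\bigr).
\]
Finally, let $\Xi(z)=\prod_j(zU_j)_\infty(z/U_j)_\infty$.

\begin{prop}\label{Plim}
The value $F(0)$ equals $Z$ for the first row of \eqref{data}. The limit $\lim_{z\to\infty}\Xi(z)^{-1}F(z)$ exists and equals $Z$ for the second row.
\end{prop}

\begin{proof}
The first statement is immediate from \eqref{chi} and \eqref{cols}.

For the second, note that $(zU)_\infty^{-1}(z/U)_\infty^{-1}M_{ml}(z,z)$ is rational in $z$. With $i=m-r$ and $j=l-r$, its $r$-th term is
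\[
\qb lr\frac{(q^{l-1}z^2)_i}{(q)_i\,(zU)_m\,(z/U)_j}\;v^jD_r(z)\,\bar v^i .
\]
Multiply by $z^{l-m}$ and take the leading coefficient of each finite product. The limit is
\[
\qb lr\frac{\nu^rq^{ij-i}}{(q)_i}\,U^{-m}(-Uv)^j\,\bar v^i
=\qb lr\,\bar k^{\,r}(-Uv)^j\cdot\frac{q^{i(i-1)/2}}{(q)_i}\,(\bar vU^{-1})^i .
\]
Summing over $r$ and $m$ with weight $\xi^m$ gives $(-Uv+\xi\bar k)^l\,(-\xi\bar vU^{-1})_\infty$. This is $\mathcal M\xi^l$ for the second row.

In \eqref{F}, the factors $z^{l-m}$ are compensated by $z^{m_0}$ at the left end and $z^{-m_n}$ at the right end. With $p=1/q$,
\[
z^{-m}\chi_m(z)\to\frac{h_m(\alpha/q,\beta/q)}{(p;p)_m},\qquad
\frac{z^{2m}(q)_m}{(z^2/q)_m}\to q^{2m}(p;p)_m .
\]
These limits give the boundary data of the second row.
\end{proof}

\subsection{Factorization}

We use two classical identities. The first is Sch\"utzenberger's rule
\begin{equation}\label{Sch}
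e(x+y)=e(y)\,e(x)\qquad\text{if}\quad xy=pyx .
\end{equation}
The second is Rogers' $q$-Mehler formula \cite[\S13.1]{Is}, for commuting variables:
\begin{equation}\label{Meh}
\sum_{m\ge0}\frac{h_m(c,d)\,h_m(t_1,t_2)}{(p;p)_m}
=\frac{e(ct_1)\,e(ct_2)\,e(dt_1)\,e(dt_2)}{e(cd\,t_1t_2)}.
\end{equation}
Both are power series identities with coefficients rational in $p$. They therefore hold for $p=1/q$ as well as for $p=q$.

\begin{prop}\label{Pfac}
For either row of \eqref{data}, $Z=\mathcal G/e(abcd\,Y\bar Y)$.
\end{prop}

\begin{proof}
Put $\xi_0=\xi$ and $\xi_j=v_j+\xi_{j-1}k_j$, so that $\xi_j=\eta_j+\xi k_1\cdots k_j$. Composing the substitutions gives
\[
\mathcal M_1\cdots\mathcal M_nf=f(\xi_n)\,\Pi,\qquad
\Pi=e(\xi_{n-1}\bar v_n)\cdots e(\xi_0\bar v_1).
\]

We first simplify $\Pi$. Let $y_j=k_1\cdots k_{j-1}\bar v_j$. By \eqref{Sch}, $e(\xi_{j-1}\bar v_j)=e(\eta_{j-1}\bar v_j)\,e(\xi y_j)$. For $i<j$, the element $y_j$ commutes with $\eta_{i-1}\bar v_i$, and $y_iy_j=py_jy_i$. Hence
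\[
\Pi=\Omega\;e(\xi y_n)\cdots e(\xi y_1)=\Omega\;e(\xi\bar V).
\]

Next, \eqref{Uq} implies $[v,\bar v^m]=(1-p^m)(\bar v^{m-1}\bar k-k\bar v^{m-1})$. Equivalently,
\[
(v+\xi k)\,e(\xi\bar v)=e(\xi\bar v)\,(v+\xi\bar k).
\]
Applying this at the sites $n,\dots,1$ in turn gives $\xi_n\Pi=\Pi\,(V+\xi\bar Y)$. At $\xi=0$ we get $\eta_n\Omega=\Omega V$. Since $Y$ commutes with $\Omega$, we also have $\xi_n\Omega=\Omega\,(V+\xi Y)$. Consequently
\begin{align*}
e(a\xi_n)\,e(b\xi_n)\,\Pi
&=\Omega\;e(aV+a\xi Y)\,e(\xi\bar V)\,e(bV+b\xi\bar Y)\\
&=\Omega\;e(aV)\,\Psi(\xi)\,e(bV).
\end{align*}
The last step uses \eqref{Sch} with $YV=pVY$ and $V\bar Y=p\bar YV$.

It remains to compute $\ell(\Psi)$. Put $x=aY$, $y=\bar V+b\bar Y$ and $\omega=ab\,Y\bar Y$, which is a scalar. Then $\Psi(\xi)=e(\xi x)e(\xi y)$ and $yx-pxy=(1-p)\omega$. We use the known relation between normal ordering for such an oscillator and $q$-Hermite polynomials (cf.\ \cite{BKS}), which is derived as follows. From $yx^m=p^mx^my+(1-p^m)\omega x^{m-1}$ we get $e(p\xi x)\,y=(y-\omega\xi)\,e(\xi x)$. Together with $e(px)=(1-x)e(x)$, this gives
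\[
\Psi(p\xi)=\bigl(1-\xi(x+y)+\omega\xi^2\bigr)\,\Psi(\xi),\qquad \Psi(0)=1 .
\]
The recursion determines $\Psi$. Hence $\Psi(\xi)=e(\xi t_1)e(\xi t_2)$, where the commuting symbols $t_1,t_2$ enter only through $t_1+t_2=x+y$ and $t_1t_2=\omega$. Now \eqref{Meh} gives $\ell(\Psi)=\Psi(c)\Psi(d)/e(cd\,\omega)$.
\end{proof}

The scalar $abcd\,Y\bar Y$ equals $q\Delta_0$ for the first row of \eqref{data} and $\Delta_0/q$ for the second. Propositions \ref{Plim} and \ref{Pfac} therefore give
\begin{equation}\label{ends}
F(0)=(q\Delta_0)_\infty\,G,\qquad
\lim_{z\to\infty}\Xi(z)^{-1}F(z)=\frac{G^*}{(\Delta_0)_\infty}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{PQ}]
By Proposition \ref{PF} and \eqref{ends}, $Q=FG^{-1}$ solves \eqref{TQ} and has the stated value at zero. For any solution regular at zero, the Taylor coefficients in $z$ satisfy
\[
(1-q^m)(1-q^m\Delta_0)\,Q_m=\sum_{i=1}^m\bigl(q^{m-i}T_i-q^{2(m-i)}\Delta_i\bigr)Q_{m-i}.
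\]
So the solution is unique. Since $Q_0$ is a scalar, each $Q_m$ is a polynomial in the commuting operators $T_1,\dots,T_m$. The commutators thus vanish near $z=w=0$. By analytic continuation in each order in $\eps$, they vanish everywhere.
\end{proof}

\subsection{Wronskian}

\begin{proof}[Proof of Proposition \ref{PW}]
By \eqref{sym}, equation \eqref{TQ} at $1/z$ reads
\begin{equation}\label{TQinv}
z^{-2n}\,T(z)\,Q(q/z)=Q(1/z)+\Delta(1/z)\,Q(q^2/z).
\end{equation}
Also $\Delta(z)\phi(q^2z)=z^{2n}\phi(qz)$. Multiplying \eqref{TQinv} by $z^{2n}\phi(qz)$ shows that $Q_-$ solves \eqref{TQ}.

Again by \eqref{sym},
\[
W(qz)=Q(qz)\,Q(1/z)-z^{-2n}\Delta(z)\,Q(q^2z)\,Q(q/z).
\]
Eliminate $Q(1/z)$ by \eqref{TQinv} and $\Delta(z)Q(q^2z)$ by \eqref{TQ}. The terms with $T$ cancel, leaving $W(qz)=z^{-2n}W(z)$. Since $\Theta(qz)=z^{-2n}\Theta(z)$, the operator
\begin{equation}\label{per}
\Theta(z)^{-1}W(z)=\Theta(z)^{-1}Q(z)\cdot Q(q/z)
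-\Delta(1/z)\;\Theta(qz)^{-1}Q(qz)\cdot Q(q^2/z)
\end{equation}
is invariant under $z\mapsto qz$.

We have $\Theta(z)=\Xi(z)\,\Xi(q/z)$ and $\Xi(0)=1$. So \eqref{ends} gives
\[
\Theta(z)^{-1}Q(z)\to G^*G^{-1}/(\Delta_0)_\infty\qquad(z\to\infty).
\]
In the same limit, $Q(q/z)$ and $Q(q^2/z)$ tend to $(q\Delta_0)_\infty$. Replace $z$ by $q^{-m}z$ in \eqref{per} and let $m\to\infty$. We obtain
\[
\Theta(z)^{-1}W(z)=\frac{(1-\Delta_0)\,(q\Delta_0)_\infty}{(\Delta_0)_\infty}\;G^*G^{-1}=G^*G^{-1}.\qedhere
\]
\end{proof}

For Toda sites only the term $r=0$ survives in \eqref{M}, and $G^{-1}=E(a_-,b_-;a_+,b_+)$. This gives \eqref{QToda}. To get \eqref{WToda}, move $\prod_j\theta(z/U_j)$ through $G^*$ using
\[
\theta(z/U)\,(-Uv)=z\,v\,\theta(z/U),\qquad
\theta(z/U)\,(-q^{-1}\bar vU^{-1})=(qz)^{-1}\,\bar v\,\theta(z/U).
\]

\begin{proof}[Proof of Proposition \ref{PB}]
For $z^2\notin q^{\mathbb Z}$, the coefficients of $Q(z)$ are holomorphic in the $U_j\ne0$. Hence $Q(z)$ acts on the given space. Its Taylor coefficients are polynomials in the $T_i$, so it acts on a common eigenvector by a scalar. The spectrum of $U_j$ lies in $\zeta_jq^{\mathbb Z}$, so $\theta(\zeta_j/U_j)$ acts as zero. By \eqref{W}, so does $W(\zeta_j)$.
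\end{proof}

\subsection{The periodic chain}

The same argument recovers the Wronskian of \cite{PS}. Take Toda sites with $\lambda_j=\lambda$, and now put $X_n=\lambda v_nv_1^{-1}$. In the variables of \cite{PS}, $z=x^2$, $U=\mathbf u^2$ and $v=\mathbf u\mathbf v$, and the periodic transfer matrix is $\tr\cL(z)$. With $m_0=m_n$, let
\[
F^\circ(z)=\tr\bigl(M^{(1)}(z,0)\cdots M^{(n)}(z,0)\bigr)
=\sum_{m_1,\dots,m_n\ge0}\;\prod_j\frac{(q^{m_{j-1}}zU_j)_\infty}{(q)_{m_j}}\;\prod_jX_j^{m_j}.
\]
Relations \eqref{exact}--\eqref{t2} give
\[
\tr\cL(z)\,F^\circ(qz)=F^\circ(z)+\prod_j(-\lambda zU_j)\;F^\circ(q^2z).
\]
So the regular solution of \cite{PS}, normalized to $1$ at zero, is $F^\circ(qz)F^\circ(0)^{-1}$. Their second solution is $\lambda^{-\sum\mathbf s_j}(1+O(1/z))$, where $q^{\mathbf s_j}=zU_j$.

By Baxter's equation, their Wronskian divided by $\prod_j\lambda^{-\mathbf s_j}\theta(zU_j)$ is invariant under $z\mapsto qz$. As $z\to\infty$,
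\[
\prod_j(zU_j)_\infty^{-1}\cdot F^\circ(z)\to1,\qquad
\prod_j(zU_j)_\infty^{-1}\cdot F^\circ(qz)\to0 .
\]
The quotient therefore equals $F^\circ(0)^{-1}=\prod_j(X_j)_\infty$. This is the formula of \cite{PS}, whose overall factor was confirmed there by expansion in $\lambda$.

\section{Discussion}

The final formulae are holomorphic in the $U_j$ and contain $v_j^{-1}$ only through $\bar v_j$. They therefore hold in every representation of \eqref{alg} in which $U$ is diagonal. This covers open $XXZ$ chains with arbitrary spins, $q$-oscillator chains, and chains that mix these sites with Toda sites.

The identities have been proved for series in the couplings. For Toda sites, the ordered series \eqref{QToda} also converges as a function of numerical $U_j$ and $X_j$. It suffices that $z^2\notin q^{\mathbb Z}$ and that all arguments of the dilogarithms in $E(a_-,b_-;a_+,b_+)$ have modulus less than one. Indeed, the remaining Pochhammer factors are then bounded in the $m_j$, and the series \eqref{chi} converge absolutely.

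We make no claim about a Hilbert space spectrum. That question belongs to the regime $|q|=1$, where sums should be replaced by integrals of non-compact dilogarithms, as in \cite{BKP}. The relations of Section 3 are finite difference identities and suggest the corresponding kernel, but the choice of contours and the completeness of eigenfunctions are not treated here.

\end{document}
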